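\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,bm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{colonequals}
\usepackage[colorlinks]{hyperref}

\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\dcat}[1]{\mathsf{D}(#1)}
\newcommand{\dfl}[1]{\mathsf{D}^{\mathsf{fl}}_{\mathsf{b}}(#1)}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vp}{\varphi}
\newcommand{\bx}{\bm{x}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\env}[1]{{#1}^{\operatorname{e}}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\KK}{\operatorname{K}}
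\newcommand{\rK}{\widetilde{\operatorname{K}}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\depth}{depth}

\newcounter{intro}
\newtheorem{introthm}[intro]{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{chunk}[subsection]{}
\numberwithin{equation}{subsection}

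\title[First-order retracts of local rings]{First-order retracts of local rings and\\ the action of Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\vp\colon R\to S$ be a surjective complete intersection map of complete local rings, with kernel $I$. We prove that when $S$ has depth at least three (four, in residue characteristic two), restriction along $\vp$ is faithful on derived categories if and only if $R/I^2\to S$ has a ring section. In the absence of a section, some $S$-module of projective dimension three (respectively, four) fails to lift to $R$. This is the degree two case of a general theorem: in a range of degrees governed by depth, absolute Hochschild cohomology acts faithfully on modules of finite length. There is an analogue for smooth projective varieties. The main tool is the algebraic K-theory of trivial square-zero extensions.
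\end{abstract}

\maketitle

\section*{Introduction}

A recurring question in commutative algebra is how much of a map of local rings $\vp\colon R\to S$ can be recovered from the restriction functor $\vp_*\colon\dcat S\to\dcat R$. Iyengar, Letz, Liu and Pollitz~\cite{ILLP} determined what is recorded by its effect on thick subcategories. They prove that a surjective map of finite projective dimension identifies the lattices of thick subcategories of complexes with finite length homology precisely when it is \emph{exceptional complete intersection}, meaning that its kernel $I$ is generated by a regular sequence that is linearly independent modulo $\fm_R^2$. Their proof rests on the truncated Atiyah class
\[
\at^\vp(L)\colon L\lra \shift^2 I/I^2\otimes^{\operatorname{L}}_S L
\]
of an $S$-complex $L$: the exceptional maps are those for which it vanishes when $L$ is the residue field.

In this paper we determine what is recorded by the effect of $\vp_*$ on morphisms. For a complete intersection map, $\vp_*$ is faithful exactly when $\at^\vp(L)$ vanishes for every $L$; see \cite[3.8]{ILLP}. This is so when $\vp$ has a ring section. It can fail even for maps between regular rings, because $\at^\vp(L)$ obstructs lifting $L$ to $R$ and Hochster~\cite{Hochster} found a counterexample to Grothendieck's lifting problem. The classes $\at^\vp(L)$ are therefore proposed in \cite{ILLP} as obstructions to the existence of a section, and one wants to know what their vanishing implies. Our main result gives the answer, outside of small depth. We say $\vp$ is a \emph{first-order retract} if the induced map $R/I^2\to S$ has a section that is a ring homomorphism.

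\begin{introthm}
\label{introthm1}
Let $\vp\colon R\to S$ be a surjective complete intersection map of noetherian local rings, with $S$ complete. Assume $\depth S\ges 3$, and $\depth S\ges 4$ if the residue characteristic is $2$. Then $\vp_*\colon \dcat S\to\dcat R$ is faithful if and only if $\vp$ is a first-order retract.
\end{introthm}

This is contained in Theorem~\ref{th:retract}, which applies to any surjective map whose conormal module also satisfies the depth condition. It shows in addition that when $\vp$ is not a first-order retract, there is a perfect $S$-module of grade three (four, in residue characteristic two) that does not lift to $R$. In other words, the lifting problem has a positive solution to first order only when it does so for the obvious reason. The hypothesis $\depth S\ges 3$ cannot be weakened, since every module over a regular local ring of dimension two has trivial Atiyah class along every exceptional map; see Corollary~\ref{cor:regular}.

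Modules that do not lift have so far been found by explicit constructions. When $I=(f)$ with $f\in\fm_R^2$ and $\depth S\ges 2$, Jorgensen~\cite{Jorgensen} builds such modules of finite projective dimension. For exceptional maps there are particular examples, beginning with those of Hochster~\cite{Hochster} and Dao~\cite{Dao}. Recently De Clercq~\cite{DeClercq} produced triples of commuting matrices in characteristic $p$ with no commuting lifts modulo $p^2$; for odd $p$, the existence of such triples is what Theorem~\ref{th:retract} says about the map $\bbZ_p\llbracket x,y,z\rrbracket\to\mathbb F_p\llbracket x,y,z\rrbracket$. As far as we know, no criterion for a general map was available.

The truncated Atiyah class is an element of degree two in Hochschild cohomology, and Theorem~\ref{introthm1} is deduced from a statement valid in every degree. Hochschild cohomology acts on the derived category through the characteristic map; see \cite{BF08,Lowen}. This action has a kernel already for the ring of dual numbers~\cite{KY}. The next result says that the kernel vanishes in degrees that are small compared to the depth. The category $\dcat S$ does not know about a base ring, so the result is stated for topological Hochschild cohomology. For a $\bbQ$-algebra this is Hochschild cohomology over $\bbQ$.

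\begin{introthm}
\label{introthm2}
Let $S$ be a complete noetherian local ring of residue characteristic $p\ges 0$, and let $n\ges 1$. Assume $\depth S>n$, and also $\depth S\ges pn/(p-1)$ if $p>0$. Then each nonzero element of $\THH^n(S;S)$ acts nontrivially on some $S$-module of finite length.
\end{introthm}

See Theorem~\ref{th:main} for a version with coefficients. For $p=0$ the bound is optimal for every $n$; see Example~\ref{ex:sharp}. The method also applies to varieties.

\begin{introthm}
\label{introthm3}
Let $X$ be a smooth projective variety of dimension $d$ over an algebraic extension of $\bbQ$. There is a vector bundle $\cE$ on $X$ such that the characteristic map $\HH^n(X)\to\Ext^n_X(\cE,\cE)$ is injective for all $n<d$.
\end{introthm}

In particular, if $d\ges 3$ there is a single vector bundle that extends to no nontrivial first-order deformation of $X$. This fails for varieties with transcendental moduli; see \ref{ch:moduli}.

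Here is the idea of the proofs. By duality, a cohomology class $\eta$ of degree less than the depth is a functional on a Hochschild homology group with supports in \emph{negative} degree. The theorem of Dundas, Goodwillie and McCarthy~\cite{DGM} shows that such a group is a quotient of the Grothendieck group, with supports, of a trivial extension $S\ltimes N$. So it is generated by classes of first-order deformations of modules, and a functional coming from a class that acts trivially kills all of these. The K-theoretic input is not new: in characteristic zero it goes back to the computation of tangent spaces to K-theory by Bloch~\cite{Bloch} and Green and Griffiths~\cite{GG}, and in general it is the tower of Dundas and McCarthy~\cite{DM} and Lindenstrauss and McCarthy~\cite{LM}. Pairing obstruction classes with traces is the idea behind the semiregularity map of Buchweitz and Flenner~\cite{BF03}. What we add is the use of these results to produce obstructed modules.

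The argument does not exhibit the modules explicitly. It also does not decide Theorem~\ref{introthm1} for rings of depth three and residue characteristic two.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hochschild cohomology}
\label{se:HH}

This section fixes notation and collects the facts about duality and local cohomology that are needed later.

\begin{chunk}
Rings are commutative, whereas ring spectra are only assumed to be associative. The derived category $\dcat S$ of a ring $S$ is viewed as the stable $\infty$-category of module spectra over $S$, so $\pi_i$ is homology in degree $i$; the suspension is $\shift$. An object is \emph{$b$-connective} if $\pi_i$ vanishes for $i<b$, and \emph{connective} if it is $0$-connective. From now on all tensor products are derived, and $\Hom$ between objects of a derived category means homotopy classes of maps. When $S$ is local, $\dfl S$ consists of the complexes whose total homology has finite length.
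\end{chunk}

\begin{chunk}
\label{ch:action}
Set $\env S\colonequals S\otimes_{\bbS}S$, where $\bbS$ is the sphere spectrum. An \emph{$S$-bimodule} is a module over $\env S$. Each $S$-complex is a bimodule through the multiplication map $\env S\to S$, and we call such bimodules \emph{symmetric}. A map of bimodules between symmetric bimodules need not come from a map in $\dcat S$. For an $S$-module $M$ and a bimodule $Z$ set
\[
\THH^n(S;M)\colonequals \Hom_{\env S}(S,\shift^nM)\quad\text{and}\quad \THH(S;Z)\colonequals S\otimes_{\env S}Z\,.
\]
The latter is an $S$-complex, and we write $\THH(S)$ for $\THH(S;S)$. If $S$ contains $\bbQ$, then $\env S=S\otimes_\bbQ S$ and these are the usual Hochschild invariants over $\bbQ$.

A class $\eta$ in $\THH^n(S;M)$ acts on each $L$ in $\dcat S$ by the \emph{characteristic map}
\[
\chi_L(\eta)\colonequals \eta\otimes_SL\colon L\lra \shift^nM\otimes_SL\,,
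\]
which is natural in $L$. For any map of rings $R\to S$, restriction along $\env S\to S\otimes_RS$ gives a map $\HH^n(S/R;M)\to\THH^n(S;M)$ compatible with characteristic maps.
\end{chunk}

\begin{chunk}
\label{ch:adjoint}
By adjunction $\eta$ corresponds to a map $\overline\eta\colon\THH(S)\to\shift^nM$ in $\dcat S$, namely the composition of $\THH(S;\eta)$ with the counit $\THH(S;\shift^nM)\to\shift^nM$. Let $N$ be an $S$-complex. Since base change along $\env S\to S$ is monoidal, there is an equivalence
\[
\THH(S;N\otimes_SZ)\simeq N\otimes_S\THH(S;Z)\,,
\]
natural in the bimodule $Z$. Hence for the map of bimodules
\[
g\colonequals N\otimes_S\eta\colon N\lra \shift^nN\otimes_SM\,,
\]
the map $N\otimes_S\overline\eta$ factors as
\begin{equation}
\label{eq:factor}
N\otimes_S\THH(S)\simeq\THH(S;N)\xra{\THH(S;g)}\THH(S;\shift^nN\otimes_SM)\lra\shift^nN\otimes_SM\,.
\end{equation}
\end{chunk}

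\begin{chunk}
\label{ch:matlis}
Let $(S,\fm,k)$ be a noetherian local ring, $E$ the injective hull of $k$, and $(-)^\vee\colonequals\Hom_S(-,E)$. If $S$ is complete and $M$ is finitely generated, then $M\simeq\RHom_S(M^\vee,E)$. As $E$ is injective, adjunction yields an isomorphism
\begin{equation}
\label{eq:matlis}
\THH^n(S;M)\cong\Hom_S\bigl(\pi_n(M^\vee\otimes_S\THH(S)),E\bigr)\,.
\end{equation}
It takes $\eta$ to the composition of $\pi_n(M^\vee\otimes_S\overline\eta)$ with the evaluation $\pi_0(M^\vee\otimes_SM)\to E$.
\end{chunk}

\begin{chunk}
\label{ch:gamma}
Let $\bx=x_1,\dots,x_c$ be a sequence in $\fm$. For $\alpha\subseteq\{1,\dots,c\}$ let $S_\alpha$ be the ring obtained by inverting the $x_i$ with $i\in\alpha$. These rings form a cube of dimension $c$, whose total fiber is the complex $\Gamma$ computing local cohomology with respect to $\bx$. One has
\[
\Gamma\simeq\operatorname{colim}_r\RHom_S(\Kos(\bx^r),S)\,,
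\]
where $\Kos(\bx^r)$ is the Koszul complex on $x_1^r,\dots,x_c^r$. A complex $Y$ is \emph{$\bx$-torsion} if $Y[x_i^{-1}]\simeq0$ for each $i$; equivalently, $\Gamma\otimes_SY\simeq Y$. When $\bx$ is regular on a finitely generated module $M$ one has $\Gamma\otimes_SM\simeq\shift^{-c}\hh^c_{\bx}(M)$.
\end{chunk}

\begin{lemma}
\label{le:N}
If $\bx$ is regular on a finitely generated $S$-module $M$, then there is an $S$-module $N_0$ with $\Gamma\otimes_SN_0\simeq\shift^{-c}M^\vee$.
\end{lemma}

\begin{proof}
Set $N_0\colonequals\hh^c_{\bx}(M)^\vee$, so that
\[
\RHom_S(\Gamma,M^\vee)\simeq\RHom_S(\Gamma\otimes_SM,E)\simeq\shift^cN_0\,.
\]
The cone of the natural map $M^\vee\to\RHom_S(\Gamma,M^\vee)$ is an iterated extension of complexes on each of which some $x_i$ acts invertibly, so it is annihilated by $\Gamma\otimes_S-$. As $M^\vee$ is $\bx$-torsion, we get $M^\vee\simeq\Gamma\otimes_SM^\vee\simeq\Gamma\otimes_S\shift^cN_0$.
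\end{proof}

\begin{lemma}
\label{le:fl}
Let $L$ and $M$ be finitely generated $S$-modules, with $L$ of finite projective dimension, and let $\eta$ be in $\THH^n(S;M)$. If $\chi_{L/\fm^rL}(\eta)=0$ for all $r$, then $\chi_L(\eta)=0$.
\end{lemma}

\begin{proof}
Represent $\RHom_S(L,\shift^nM)$ by a bounded below complex $G$ of finite free modules. For any module $L'$ one has $\Hom_S(L,\shift^nM\otimes_SL')=\hh_0(G\otimes_SL')$. Let $z\in G_0\otimes_SL$ be a cycle representing $\chi_L(\eta)$. By naturality and the hypothesis, $z$ becomes a boundary in $G\otimes_SL/\fm^rL$ for each $r$. Thus its class in the finitely generated module $(G_0\otimes_SL)/\partial(G_1\otimes_SL)$ is zero, by Krull's intersection theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The truncated Atiyah class}
\label{se:atiyah}

In this section $\vp\colon R\to S$ is a surjective map of rings with kernel $I$. We check that its truncated Atiyah class, viewed in absolute Hochschild cohomology, is the obstruction to being a first-order retract.

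\begin{chunk}
Let $J$ be the fiber of the multiplication map $S\otimes_RS\to S$. It is $1$-connective, with $\pi_1J=\Tor^R_1(S,S)=I/I^2$. The \emph{truncated Atiyah class} of $\vp$ is the composition $S\to\shift J\to\shift^2I/I^2$ of the connecting map and the truncation; see \cite{HT} and \cite[2.1]{ILLP}. We write $\at^\vp$ for its image in $\THH^2(S;I/I^2)$. For each $S$-complex $L$ one then has $\at^\vp(L)=\chi_L(\at^\vp)$.
\end{chunk}

\begin{chunk}
\label{ch:lifting}
The map $\at^\vp(L)$ factors through the connecting map of the exact triangle
\[
J\otimes_SL\lra S\otimes_RL\lra L\lra\,.
\]
The counit $S\otimes_RL\to L$ has a section in $\dcat R$, so $\vp_*(\at^\vp(L))=0$.

We say $L$ \emph{lifts} to $R$ if $L\simeq S\otimes_RL'$ for some $R$-complex $L'$, and \emph{lifts weakly} if it is a direct summand of such a complex; compare \cite{ADS,Yoshino}. In either case the counit has a section in $\dcat S$, and hence $\at^\vp(L)=0$. When $I$ is generated by a nonzero divisor, $J\simeq\shift I/I^2$, and so the vanishing of $\at^\vp(L)$ conversely implies that $L$ lifts weakly.
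\end{chunk}

The following lemma is a form of the classification of square-zero extensions by Mac Lane cohomology; see \cite{PW} for the comparison with $\THH$.

\begin{lemma}
\label{le:split}
The class $\at^\vp$ is zero in $\THH^2(S;I/I^2)$ if and only if $\vp$ is a first-order retract.
\end{lemma}

\begin{proof}
Set $M\colonequals I/I^2$. For a ring $A$ let $F_A$ be the fiber of $\env A\to A$. It is connective, and $\pi_0F_A$ is the kernel of the multiplication map on the ordinary tensor square of $A$ over $\bbZ$. Base change along $\env R\to\env S$ gives an exact triangle
\begin{equation}
\label{eq:triangle}
S\otimes_RF_R\otimes_RS\lra\env S\lra S\otimes_RS\lra\,,
\end{equation}
and then the octahedral axiom gives an exact triangle $S\otimes_RF_R\otimes_RS\to F_S\to J\to$. From the latter one gets an exact sequence
\[
\Hom_{\env R}(F_R,M)\lra\Hom_{\env S}(J,\shift M)\lra\Hom_{\env S}(F_S,\shift M)\,.
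\]
The first term is $\Der(R,M)$. The second is $\Hom_S(I/I^2,M)$. The third is $\THH^2(S;M)$, because $\Hom_{\env S}(\env S,\shift^iM)=0$ for $i=1,2$. By construction the second map takes the identity of $I/I^2$ to $\pm\at^\vp$.

We claim that the first map is, up to sign, restriction of derivations to $I$. It is induced by the connecting map $I/I^2\to\pi_0(S\otimes_RF_R\otimes_RS)$ of \eqref{eq:triangle}. To compute this, consider the map of exact triangles of left $R$-modules
\[
\begin{tikzcd}[row sep=5mm]
I\ar[r]\ar[d]&R\ar[r]\ar[d,"r\mapsto r\otimes1"]&S\ar[d,equal]\\
F_R\otimes_RS\ar[r]&R\otimes_\bbS S\ar[r]&S\,.
\end{tikzcd}
\]
On $\pi_0$ the left-hand map takes $f\in I$ to $f\otimes1$, which is the image of the element $f\otimes1-1\otimes f$ of $\pi_0F_R$. Applying $S\otimes_R-$ turns the lower row into \eqref{eq:triangle}. So its connecting map takes the class of $f$ to that of $f\otimes1-1\otimes f$, as claimed.

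Therefore $\at^\vp=0$ if and only if the projection $I\to I/I^2$ extends to a derivation $D\colon R\to I/I^2$. Given such a $D$, the assignment $r\mapsto r-D(r)$ is a ring map $R\to R/I^2$ that kills $I$, so it induces a section of $R/I^2\to S$. Conversely, given a section $s$, the difference between the projection $R\to R/I^2$ and $s\vp$ is such a derivation.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{K-theory of trivial extensions}
\label{se:K}

The aim of this section is to show that certain Hochschild homology groups with supports are generated by classes of modules.

\begin{chunk}
A \emph{pair} $(A,N)$ consists of a connective ring spectrum $A$ and a connective $A$-bimodule $N$. For $p$ a prime or zero, the pair is \emph{$p$-local} if $\pi_0A$ is an algebra over $\bbZ_{(p)}$, where $\bbZ_{(0)}=\bbQ$. We write $A\ltimes N$ for the trivial square-zero extension and $\KK$ for nonconnective K-theory, and set
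\[
\rK(A;N)\colonequals\fib\bigl(\KK(A\ltimes N)\to\KK(A)\bigr)\,.
\]
Connective K-theory gives the same fiber, since the nonpositive K-groups of a connective ring spectrum are those of its $\pi_0$, by \cite[Theorem~9.53]{BGT}, and for rings these groups are insensitive to nilpotent ideals.
\end{chunk}

\begin{chunk}
\label{ch:inputs}
Let $\bbT$ be the circle group, $C_m$ its subgroup of order $m$, and $T$ the fiber of $\THH(A\ltimes N)\to\THH(A)$, a cyclotomic spectrum. We use the following results, all of which are natural in the pair.
\begin{enumerate}[\rm(a)]
\item The cyclotomic trace is an equivalence $\rK(A;N)\simeq\TC(T)$; see \cite[Theorem~7.0.0.2]{DGM}.
\item For a bounded below cyclotomic spectrum $Y$ one has
\[
\TC(Y)=\fib\Bigl(\phi-\operatorname{can}\colon Y^{h\bbT}\lra\prod_{\ell\text{ prime}}(Y^{tC_\ell})^{h\bbT}\Bigr)\,,
\]
the product is the profinite completion of $Y^{t\bbT}$, and the fiber of the map $Y^{h\bbT}\to Y^{t\bbT}$ is $\shift Y_{h\bbT}$; see \cite[Corollaries~1.5 and I.4.3, Lemma~II.4.2]{NS}.
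\item Giving $N$ weight one yields a decomposition $T=\bigoplus_{m\ges1}T_m$ in which the Frobenius $\phi_\ell$ maps $T_m$ to $(T_{\ell m})^{tC_\ell}$; see \cite[Appendix~A]{AMMN}. Moreover
\[
T_m\simeq\Ind_{C_m}^{\bbT}\shift^{-1}U_m\quad\text{where}\quad U_m\colonequals\THH\bigl(A;(\shift N)^{\otimes_Am}\bigr)\,,
\]
with $C_m$ permuting the factors cyclically; see \cite[\S4]{Raskin}, and compare \cite{LM}.
\end{enumerate}
\end{chunk}

The next result describes the $p$-typical part of the tower of Lindenstrauss and McCarthy~\cite{LM}. We derive it from \ref{ch:inputs} because we need naturality with respect to all maps of bimodules.

\begin{proposition}
\label{pr:tower}
On $p$-local pairs there is a functor $W$ with values in spectra, and natural maps
\[
W(A;N)\xra{\ \iota\ }\rK(A;N)\xra{\ \tau\ }\shift\THH(A;N)\,,
\]
with the following properties. If $p=0$, then $\tau\iota$ is an equivalence. If $p>0$ and $N$ is $j$-connective, then the fiber of $\tau\iota$ is $p(j+1)$-connective.
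\end{proposition}

\begin{proof}
The Frobenius maps raise weights, so $T$ is filtered by cyclotomic spectra with subquotients $T_m$, on which the Frobenius maps are zero. By (c) and the Wirthm\"uller isomorphism, $T_m^{t\bbT}\simeq U_m^{tC_m}$. As $U_m$ is bounded below, $U_m^{tC_m}$ is the limit of the Tate constructions on the Postnikov sections of $U_m$. Each of these is annihilated by a power of $m$, so the limit is profinitely complete. Thus (b) gives
\[
\TC(T_m)\simeq\shift(T_m)_{h\bbT}\simeq(U_m)_{hC_m}\,.
\]
This spectrum is $m(j+1)$-connective, and for $m=1$ it is $\shift\THH(A;N)$. Let $\tau$ be the map induced by (a) and the quotient $T\to T_1$.

For a $p$-local pair, $T_m^{tC_\ell}\simeq0$ for each prime $\ell\ne p$. When $p=0$ it follows that $T'\colonequals T_1$ is a summand of $T$ as a cyclotomic spectrum. When $p>0$ the same is true of $T'\colonequals\bigoplus_{i\ges0}T_{p^i}$. Set $W\colonequals\TC(T')$ and let $\iota$ be induced by the inclusion. This settles the case $p=0$.

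For $p>0$, the spectrum $T'$ is the limit of its quotients $T'(r)\colonequals\bigoplus_{i\les r}T_{p^i}$, and the connectivity of the fiber of $T'\to T'(r)$ grows without bound. Homotopy orbits and homotopy fixed points commute with such limits, and hence so does $\TC$, by (b). Thus $W$ is the limit of a tower that starts with $\TC(T_1)$ and whose further layers $\TC(T_{p^r})$, for $r\ges1$, are $p^r(j+1)$-connective. The assertion follows.
\end{proof}

In the rest of the section $S$ is a noetherian local ring of residue characteristic $p\ges0$, and $\bx=x_1,\dots,x_c$ is a sequence in its maximal ideal.

\begin{chunk}
\label{ch:supports}
Let $N$ be a connective $S$-complex, viewed as a symmetric bimodule, and set $B\colonequals S\ltimes N$. With $S_\alpha$ as in \ref{ch:gamma} and $N_\alpha\colonequals\env{S_\alpha}\otimes_{\env S}N$, one has a cube of $p$-local pairs $(S_\alpha,N_\alpha)$. As $N$ is symmetric, $B$ is an $S$-algebra and $B_\alpha\colonequals S_\alpha\ltimes N_\alpha$ is its localization $S_\alpha\otimes_SB$.

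Let $\Perf_{\bx}(B)$ be the category of perfect left $B$-modules that are $\bx$-torsion. The category of all $B$-modules that are torsion with respect to $x_1,\dots,x_i$ is generated by the compact object $B\otimes_S\Kos(x_1,\dots,x_i)$. So the localization theorem~\cite{TT,Neeman}, applied to one element of $\bx$ at a time, identifies $\KK(\Perf_{\bx}(B))$ with the total fiber of the cube $\alpha\mapsto\KK(B_\alpha)$. The map $B\to S$ is split, and hence $\pi_0$ of the total fiber of the cube $\alpha\mapsto\rK(S_\alpha;N_\alpha)$ is
\[
\rK^{\bx}_0(N)\colonequals\Ker\bigl(\KK_0(\Perf_{\bx}(B))\to\KK_0(\Perf_{\bx}(S))\bigr)\,.
\]
Since $\THH(S_\alpha;N_\alpha)\simeq S_\alpha\otimes_S\THH(S;N)$, the total fiber of the cube $\alpha\mapsto\THH(S_\alpha;N_\alpha)$ is $\Gamma\otimes_S\THH(S;N)$. Thus $\tau$ induces a map
\[
\tau_{\bx}\colon\rK^{\bx}_0(N)\lra\pi_{-1}\bigl(\Gamma\otimes_S\THH(S;N)\bigr)\,.
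\]

Let $N'$ be another connective $S$-complex, and $g\colon N\to N'$ a map of \emph{bimodules}. It induces a map of ring spectra $B\to B'\colonequals S\ltimes N'$ under and over $S$, and a map of cubes of pairs. The map $B\to B'$ need not be a map of $S$-algebras, but the constructions above depend only on the cube of pairs. So $\tau_{\bx}$ is natural with respect to $g$, where the map $g_*\colon\rK^{\bx}_0(N)\to\rK^{\bx}_0(N')$ is induced by $B'\otimes_B-$.
\end{chunk}

\begin{lemma}
\label{le:onto}
The map $\tau_{\bx}$ is surjective if $p=0$, or if $N$ is $j$-connective and $p(j+1)\ges c$.
\end{lemma}

\begin{proof}
It suffices to show that $\tau\iota$ induces a surjection on $\pi_0$ of the total fibers. For $p=0$ it is an equivalence. For $p>0$ its fibers form a cube of dimension $c$ of $p(j+1)$-connective spectra, by Proposition~\ref{pr:tower}. The total fiber of this cube is $(p(j+1)-c)$-connective, so its $\pi_{-1}$ vanishes.
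\end{proof}

\begin{chunk}
\label{ch:deformation}
There is an exact triangle $N\to B\to S\to$ of $(S,B)$-bimodules, in which the right action of $B$ on $N$ is through $S$. For a left $B$-module $Y$, with $P\colonequals S\otimes_BY$, it yields an exact triangle in $\dcat S$:
\begin{equation}
\label{eq:deformation}
N\otimes_SP\lra Y\lra P\xra{\ \theta_Y\ }\shift N\otimes_SP\,.
\end{equation}
In particular, $Y\simeq0$ when $P\simeq0$. If $P$ is connective, then so is $Y$ and the map $\pi_0Y\to\pi_0P$ is surjective.
\end{chunk}

The argument for the next lemma is adapted from the one for rings in \cite{RS}.

\begin{lemma}
\label{le:generators}
If $\bx$ is $S$-regular, then the group $\rK_0^{\bx}(N)$ is generated by the elements $[Y]-[B\otimes_SL]$, where $Y$ is in $\Perf_{\bx}(B)$ and $L\colonequals S\otimes_BY$ is an $S$-module of projective dimension $c$.
\end{lemma}

\begin{proof}
It suffices to show that the classes of such objects $Y$ generate $\KK_0(\Perf_{\bx}(B))$. Let $Y$ be a nonzero object of $\Perf_{\bx}(B)$ and set $P\colonequals S\otimes_BY$. After suspending, the minimal free resolution of $P$ is concentrated in degrees $0,\dots,m$. We induct on $m$.

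Suppose $m\les c$. As $P$ is $\bx$-torsion, $P\simeq\Gamma\otimes_SP\simeq\shift^{-c}\hh^c_{\bx}(S)\otimes_SP$, and the last complex has no homology in degrees above $m-c$. So $m=c$ and $P$ is a module of projective dimension $c$.

Suppose $m>c$. Choose elements $y_1,\dots,y_b$ of $\pi_0Y$ whose images generate $\pi_0P$. Since $Y\simeq\Gamma\otimes_SY$, for $r\gg0$ each map $y_i\colon S\to Y$ extends over $S\to\Kos(\bx^r)$; see \ref{ch:gamma}. This gives a map
\[
B\otimes_S\Kos(\bx^r)^{\oplus b}\lra Y
\]
in $\Perf_{\bx}(B)$ whose source is of the required form. Let $C$ be its cone. Then $S\otimes_BC$ is the cone of a map $\Kos(\bx^r)^{\oplus b}\to P$ that is surjective on $\pi_0$, so its minimal free resolution is concentrated in degrees $1,\dots,m$. The induction hypothesis applies to $C$.
\end{proof}

\begin{lemma}
\label{le:trivialize}
Let $g\colon N\to N'$ be as in \emph{\ref{ch:supports}}, let $Y$ be a left $B$-module, and set $P\colonequals S\otimes_BY$. If $g\otimes_SP$ is zero in $\dcat S$, then $B'\otimes_BY\simeq B'\otimes_SP$ as $B'$-modules.
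\end{lemma}

\begin{proof}
Set $Y'\colonequals B'\otimes_BY$. The map $B\to B'$ induces a map from the triangle \eqref{eq:deformation} for $Y$ to the one for $Y'$, which is $g\otimes_SP$ on the first term and the identity on the third. Thus $\theta_{Y'}=\shift(g\otimes_SP)\circ\theta_Y=0$, so $Y'\to P$ has a section in $\dcat S$. Its adjoint $B'\otimes_SP\to Y'$ becomes an equivalence on applying $S\otimes_{B'}-$, and hence it is an equivalence, by \ref{ch:deformation}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The characteristic map}
\label{se:main}

We can now prove Theorem~\ref{introthm2}, which is the case $M=S$ of the result below. Recall that a nonzero finitely generated module is \emph{perfect} if its projective dimension equals its grade.

\begin{theorem}
\label{th:main}
Let $S$ be a complete noetherian local ring of residue characteristic $p\ges0$, and $M$ a finitely generated $S$-module. Let $n\ges1$ and $c$ be integers with
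\[
c>n\,,\qquad\text{and}\qquad c\ges\frac{pn}{p-1}\quad\text{if $p>0$}\,.
\]
Assume that $S$ and $M$ have depth at least $c$. For $\eta$ in $\THH^n(S;M)$ the following conditions are equivalent:
\begin{enumerate}[\rm(1)]
\item $\eta=0$;
\item $\chi_L(\eta)=0$ for each $S$-module $L$ of finite length;
\item $\chi_L(\eta)=0$ for each perfect $S$-module $L$ of grade $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(3) is Lemma~\ref{le:fl}.

(3)$\Rightarrow$(1): Choose a sequence $\bx$ of length $c$ in the maximal ideal that is regular on $S\oplus M$. Let $N_0$ be the module from Lemma~\ref{le:N}, and set
\[
j\colonequals c-n-1\,,\qquad N\colonequals\shift^jN_0\,,\qquad N'\colonequals\shift^nN\otimes_SM\,.
\]
As $j\ges0$, both $N$ and $N'$ are connective. The map of bimodules $g\colonequals N\otimes_S\eta\colon N\to N'$ gives, by \ref{ch:supports}, a commutative square
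\[
\begin{tikzcd}
\rK_0^{\bx}(N)\ar[r,"\tau_{\bx}"]\ar[d,"g_*"']&\pi_{-1}\bigl(\Gamma\otimes_S\THH(S;N)\bigr)\ar[d,"\gamma"]\\
\rK_0^{\bx}(N')\ar[r,"\tau_{\bx}"]&\pi_{-1}\bigl(\Gamma\otimes_S\THH(S;N')\bigr)
\end{tikzcd}
\]
where $\gamma$ is induced by $\THH(S;g)$. When $p>0$ the hypothesis on $c$ says that $p(j+1)=p(c-n)\ges c$. So in all cases the upper map is surjective, by Lemma~\ref{le:onto}.

Next we show $g_*=0$. Let $[Y]-[B\otimes_SL]$ be one of the generators in Lemma~\ref{le:generators}. The module $L$ is $\bx$-torsion and has projective dimension $c$, so it is perfect of grade $c$. By (3),
\[
g\otimes_SL=N\otimes_S\chi_L(\eta)=0\,.
\]
Lemma~\ref{le:trivialize} then yields $B'\otimes_BY\simeq B'\otimes_SL$, so $g_*$ kills this generator.

It follows that $\gamma=0$. By \eqref{eq:factor}, the map $\Gamma\otimes_SN\otimes_S\overline\eta$ is therefore zero on $\pi_{-1}$. Since $\Gamma\otimes_SN\simeq\shift^{-n-1}M^\vee$, this says that $\pi_n(M^\vee\otimes_S\overline\eta)=0$. Hence $\eta=0$, by \eqref{eq:matlis}.
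\end{proof}

For Hochschild cohomology over a base ring, the theorem identifies the kernel of the characteristic action.

\begin{corollary}
Let $S$, $M$ and $n$ be as in Theorem~\emph{\ref{th:main}}, and let $R\to S$ be any map of rings. An element of $\HH^n(S/R;M)$ acts trivially on all $S$-modules of finite length if and only if its image in $\THH^n(S;M)$ is zero. In that case it acts trivially on every $S$-complex. \qed
\end{corollary}

The situation is quite different when the degree equals the depth.

\begin{proposition}
\label{pr:sharp}
Let $(S,\fm,k)$ be a regular local ring of dimension $n$, and $\eta$ an element of $\THH^n(S;S)$. If $\chi_k(\eta)=0$, then $\chi_L(\eta)=0$ for each finitely generated $S$-module $L$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:fl} we can assume $L$ has finite length. Let $P$ be a finite free resolution of $L$. The complex $\End_S(P)$ is $\fm$-torsion, so applying local cohomology to the trace $\End_S(P)\to S$ gives a map
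\[
\Tr\colon\Ext_S^n(L,L)\lra\hh^n_\fm(S)\cong E\,.
\]
The trace form identifies $\End_S(P)$ with its $S$-dual, and hence with $\shift^{-n}\End_S(P)^\vee$. Thus $(\psi,\zeta)\mapsto\Tr(\psi\zeta)$ identifies $\Ext_S^n(L,L)$ with $\End_S(L)^\vee$, and it suffices to show that $\Tr(\psi\chi_L(\eta))=0$ for each endomorphism $\psi$ of $L$.

The $\fm$-adic filtration of $L$ is finite and preserved by $\psi$. As $\eta\otimes_S-$ is a natural transformation of exact functors of $\infty$-categories, $\psi\chi_L(\eta)$ is a map of filtered objects. Choose $P$ to be filtered, with subquotients free resolutions of the modules $L_i\colonequals\fm^iL/\fm^{i+1}L$. Then $\psi\chi_L(\eta)$ is represented by a cycle in the subcomplex of $\End_S(P)$ consisting of the maps that preserve the filtration. This subcomplex is also $\fm$-torsion, and on it the trace is the sum of the traces on the subquotients. Writing $\psi_i$ for the map induced on $L_i$, we obtain
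\[
\Tr(\psi\chi_L(\eta))=\sum_i\Tr(\psi_i\chi_{L_i}(\eta))\,.
\]
Each $L_i$ is a direct sum of copies of $k$, so this sum is zero.
\end{proof}

\begin{example}
\label{ex:sharp}
Let $S\colonequals\bbQ\llbracket y_1,\dots,y_n\rrbracket$, and let $\eta\in\THH^n(S;S)$ be $y_1$ times the cup product of the derivations $\partial/\partial y_1,\dots,\partial/\partial y_n$. It is nonzero, since it restricts to $\pm y_1$ in $\HH^n(\bbQ[y_1,\dots,y_n]/\bbQ;S)\cong S$. As $y_1$ annihilates $k$ one has $\chi_k(\eta)=0$, so $\eta$ acts trivially on all finitely generated modules. Thus the condition $\depth S>n$ in Theorem~\ref{introthm2} cannot be relaxed, for any $n$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homotopical characterization}
\label{se:retracts}

In this section $\vp\colon R\to S$ is a surjective map of noetherian local rings, with kernel $I$. When $\vp$ is complete intersection the $S$-module $I/I^2$ is free, so the result below contains Theorem~\ref{introthm1}.

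\begin{theorem}
\label{th:retract}
Set $c\colonequals4$ if the residue characteristic is $2$, and $c\colonequals3$ otherwise. Assume that $S$ is complete and that $S$ and $I/I^2$ have depth at least $c$. The following conditions are equivalent:
\begin{enumerate}[\rm(1)]
\item $\vp$ is a first-order retract;
\item $\at^\vp(L)=0$ for each $S$-complex $L$;
\item $\at^\vp(L)=0$ for each $S$-module $L$ of finite length;
\item $\at^\vp(L)=0$ for each perfect $S$-module $L$ of grade $c$.
\end{enumerate}
When $\vp$ is complete intersection they are also equivalent to each of the following:
\begin{enumerate}[\rm(1),start=5]
\item $\vp_*\colon\dcat S\to\dcat R$ is faithful;
\item $\vp_*\colon\dfl S\to\dfl R$ is faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{le:split}, condition (1) means that $\at^\vp=0$ in $\THH^2(S;I/I^2)$. This implies (2), which implies (3). The integer $c$ satisfies the inequalities in Theorem~\ref{th:main} for $n=2$, and that result gives the equivalence of (1), (3) and (4).

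Suppose $\vp$ is complete intersection. Then (2)$\Rightarrow$(5) is \cite[3.8]{ILLP}, and (5)$\Rightarrow$(6) is clear. If $L$ has finite length, then $\at^\vp(L)$ is a morphism in $\dfl S$, and it is killed by $\vp_*$, by \ref{ch:lifting}. This proves (6)$\Rightarrow$(3).
\end{proof}

In view of \ref{ch:lifting}, if $\vp$ is as in the theorem and is not a first-order retract, then there is a module of finite length, and a perfect module of grade $c$, that do not lift to $R$, even weakly. One can replace $R$ by $R/I^2$ in this statement, for that changes neither $I/I^2$ nor condition (1).

For regular rings, the setting of Grothendieck's lifting problem, one can also treat small dimensions.

\begin{corollary}
\label{cor:regular}
Let $\vp\colon R\to S$ be an exceptional complete intersection map of complete regular local rings. If the residue characteristic is $2$, assume $\dim S\ne3$. Then $\at^\vp(L)=0$ for all finitely generated $S$-modules $L$ if and only if $\dim S\les2$ or $\vp$ is a first-order retract.
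\end{corollary}

\begin{proof}
For $\dim S\ges3$ this is Theorem~\ref{th:retract}. The module $I/I^2$ is free, so $\at^\vp$ is a tuple of elements of $\THH^2(S;S)$. If $\dim S\les1$, then $\Ext^2_S$ vanishes on modules. If $\dim S=2$, then Proposition~\ref{pr:sharp} applies, since $\at^\vp(k)=0$ by \cite[Theorem~3.4]{ILLP}.
\end{proof}

The condition of being a first-order retract is often easy to check.

\begin{example}
Let $V$ be an algebraic extension of $\bbQ$, a perfect field of positive characteristic, or the ring of Witt vectors of such a perfect field. Let $Q\colonequals V\llbracket y_1,\dots,y_e\rrbracket$, let $f$ and $h$ be elements of $Q$ with $f$ a nonzero nonunit, and consider the complete intersection map
\[
\vp\colon R\colonequals Q\llbracket t\rrbracket/(f+th)\lra S\colonequals Q/(f)\,.
\]
By the proof of Lemma~\ref{le:split}, $\vp$ is a first-order retract if and only if there is a derivation $D\colon Q\llbracket t\rrbracket\to S$ with $D(t)=1$ and $D(f)=-h$. Any such derivation is continuous and kills $V$. Hence when $\dim S\ges c$, every $S$-module of finite length lifts weakly to $R$ if and only if
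\[
h\in\Bigl(f,\frac{\partial f}{\partial y_1},\dots,\frac{\partial f}{\partial y_e}\Bigr)\,.
\]
This condition fails for $V=\bbZ_p$, $f=p$ and $h=-1$. So there is a module of finite length over $\mathbb F_p\llbracket y_1,\dots,y_c\rrbracket$ that does not lift modulo $p^2$; compare \cite{DeClercq}.
\end{example}

The last two examples concern the limits of Theorem~\ref{th:retract}.

\begin{example}
Faithfulness does not detect sections beyond first order. The map $\bbZ_p[\sqrt p]\llbracket y_1,\dots,y_e\rrbracket\to\mathbb F_p\llbracket y_1,\dots,y_e\rrbracket$ is a first-order retract, since $p\in I^2$, so restriction along it is faithful. It has no section, since its source has characteristic zero.
\end{example}

\begin{example}
The hypothesis on the depth of $I/I^2$ is needed. Let $Q\colonequals\bbZ_p\llbracket y_1,\dots,y_e\rrbracket$, and consider $R\colonequals Q/p\fm_Q\to S\colonequals Q/pQ$. Here $I\cong k$ and $I^2=0$, and there is no section because $p\ne0$ in $R$. The differentials in the minimal free resolution of a finitely generated $S$-module lift to matrices with entries in $(y_1,\dots,y_e)Q$. The product of two consecutive ones has entries in $(y_1,\dots,y_e)Q\cap pQ$, which lies in $p\fm_Q$. Thus every finitely generated $S$-module lifts to $R$, however large $e$ is.
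\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Projective varieties}
\label{se:global}

Let $X$ be a smooth projective variety of dimension $d$ over a field $k$, with canonical bundle $\omega$ and diagonal $\Delta\colon X\to X\times_kX$. Its Hochschild cohomology is $\HH^n(X)\colonequals\Ext^n_{X\times X}(\cO_\Delta,\cO_\Delta)$, and a class $\eta$ acts on a complex $P$ on $X$ by a map $\chi_P(\eta)\colon P\to\shift^nP$. The following result is Theorem~\ref{introthm3}.

\begin{theorem}
\label{th:global}
If $k$ is algebraic over $\bbQ$, then there is a vector bundle $\cE$ on $X$ such that $\chi_\cE\colon\HH^n(X)\to\Ext^n_X(\cE,\cE)$ is injective for each $n<d$.
\end{theorem}

\begin{proof}
The space $\HH^*(X)$ is finite dimensional, and the kernel of $\chi_{\cE\oplus\cE'}$ is the intersection of the kernels of $\chi_\cE$ and $\chi_{\cE'}$. So it suffices to show that a class $\eta\in\HH^n(X)$, with $n<d$, that acts trivially on all vector bundles is zero. We follow the proof of Theorem~\ref{th:main}, with Serre duality in place of Matlis duality.

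Choose a finite affine open cover of $X$. For each nonempty set $\alpha$ of its members, let $\operatorname{Spec}S_\alpha$ be their intersection. Since $k$ is algebraic over $\bbQ$ one has $\env{S_\alpha}=S_\alpha\otimes_kS_\alpha$, so $\eta$ restricts to a compatible family of maps of $S_\alpha$-bimodules. Set
\[
N\colonequals\shift^{d-n-1}\omega\,,\qquad N'\colonequals\shift^nN\,,\qquad g\colonequals N\otimes\eta\,.
\]
Then $g$ is a map between the diagrams of $0$-local pairs $(S_\alpha,N_\alpha)$ and $(S_\alpha,N'_\alpha)$.

Let $\cB\colonequals\cO_X\ltimes N$ and $\cB'\colonequals\cO_X\ltimes N'$. The category $\Perf(\cB)$ is the limit of the categories $\Perf(S_\alpha\ltimes N_\alpha)$, and its K-theory is the limit of their K-theories, by Zariski descent for the spectral scheme $(X,\cB)$; see \cite{TT} and \cite[Appendix~A]{CMNN}. The same holds for $\cB'$. The limit of the $\THH(S_\alpha;N_\alpha)$ is $\operatorname{R\Gamma}(X,N\otimes\cH)$, where $\cH\colonequals\operatorname{L}\!\Delta^*\cO_\Delta$. Writing $\rK_0(N)$ for the kernel of $\KK_0(\Perf(\cB))\to\KK_0(X)$, Proposition~\ref{pr:tower} thus gives a surjection
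\[
\rK_0(N)\lra\hh^1(X,N\otimes\cH)=\hh^{d-n}(X,\omega\otimes\cH)
\]
that is natural with respect to $g$.

The group $\KK_0(\Perf(\cB))$ is generated by the objects $Y$ for which $P\colonequals\cO_X\otimes_\cB Y$ is a vector bundle. Indeed, suppose $P$ has Tor-amplitude in $[0,m]$ with $m\ges1$. By \eqref{eq:deformation}, $Y$ is a connective bounded complex on $X$ with coherent homology, and $\pi_0Y\to\pi_0P$ is onto. By Serre's theorems on global generation and vanishing, for $r\gg0$ there is a map $\cO_X(-r)^{\oplus b}\to Y$ that is surjective on $\pi_0$. If $C$ is the cone of its adjoint $\cB(-r)^{\oplus b}\to Y$, then $\cO_X\otimes_\cB C$ has Tor-amplitude in $[1,m]$. The claim follows by induction on $m$.

For such a generator $Y$ one has $g\otimes P=N\otimes\chi_P(\eta)=0$. The triangle \eqref{eq:deformation} is compatible with restriction to open sets, so the proof of Lemma~\ref{le:trivialize} applies on $X$ and gives $\cB'\otimes_\cB Y\simeq\cB'\otimes P$. Hence $g_*\colon\rK_0(N)\to\rK_0(N')$ is zero. Let $\overline\eta\colon\cH\to\shift^n\cO_X$ be the adjoint of $\eta$. By the surjection above and \eqref{eq:factor}, the map
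\[
\hh^{d-n}(X,\omega\otimes\overline\eta)\colon\hh^{d-n}(X,\omega\otimes\cH)\lra\hh^d(X,\omega)
\]
is zero. Serre duality now yields $\overline\eta=0$, and hence $\eta=0$.
\end{proof}

\begin{chunk}
\label{ch:moduli}
The space $\hh^1(X,T_X)$ of first-order deformations of $X$ embeds in $\HH^2(X)$, and $\chi_\cE$ takes a deformation to the obstruction to extending $\cE$ over it; see \cite{HT,Toda}. So for $d\ges3$ the bundle in Theorem~\ref{th:global} extends only over the trivial deformation. As injectivity is preserved by extension of scalars, the theorem and this consequence hold for any complex variety that can be defined over a number field.

Some such hypothesis is necessary. A derivation $\delta$ of $k$ defines a ring map $k\to k[\epsilon]$ by $a\mapsto a+\epsilon\delta(a)$. Base change along it yields a first-order deformation of $X$ over which every sheaf extends, and this deformation is nontrivial when the Kodaira--Spencer class of $\delta$ is nonzero. For the same reason, the section in Theorem~\ref{introthm1} cannot be required to be linear over a given coefficient field.
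\end{chunk}

\end{document}
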